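\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{coroD}{Corollary D}

\title{Pull-backs of singular foliations and hypersurfaces by finite maps}
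\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pull-back of a singular holomorphic foliation by a finite map germ is singular in every codimension, and that its Milnor number does not decrease. The first statement was proved by Giraldo and Roeder in codimension one. We then show that for nilpotent vector fields, and for isolated hypersurface singularities other than the plane node, the Milnor number of the pull-back grows at least linearly with the degree $D$ of the map. For a plane curve $V$ with reduced preimage $W$, we obtain $\mu(W)-1\geq \frac{D}{6}(\mu(V)-1)$, and the constant $6$ is optimal. We also prove that the Tjurina number does not decrease.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and let $g:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ. It is \emph{finite} if $g^{-1}(0)=\{0\}$, and its \emph{degree} $D$ is then the number of preimages of a general point. We ask whether pulling back by $g$ can remove a singularity, or at least make it simpler. The question is not immediate, because the natural pull-backs involve a division. An equation for the reduced preimage of a hypersurface $\{f=0\}$ is obtained by deleting the repeated factors of $f\circ g$. Likewise, to pull back the foliation defined by a form $\omega$, one deletes the common factor of the coefficients of $g^*\omega$.

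In \cite{ER}, Ebenfelt and Rothschild asked whether an analytic germ with smooth reduced preimage must be smooth. Partial answers were given there, by Lebl in \cite{Lebl} and by Denkowski in \cite{Denk}. In \cite{GR}, Giraldo and Roeder answered the question positively for hypersurfaces, and proved the same statement for foliations of codimension one. To our knowledge, the case of foliations of higher codimension has remained open. We settle it, in a quantitative form. The Milnor number $\mu(\fol)$ of a foliation is the colength of its singular ideal (see Definition \ref{def:fol}).

\begin{theoA}
Let $g:(\C^n,0)\to(\C^n,0)$ be finite, and let $\fol$ be a germ of holomorphic foliation or distribution, of any codimension. Then
$$g^{-1}(\sing\fol)\subset\sing(g^*\fol)\qquad\text{and}\qquad \mu(g^*\fol)\geq\mu(\fol).$$
\end{theoA}

The two Milnor numbers can be equal for maps of arbitrarily large degree; saddle-nodes give examples. This cannot happen for an isolated nilpotent singularity of a vector field:

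\begin{theoB}
Let $g:(\C^n,0)\to(\C^n,0)$ be finite of degree $D$. Let $\fol$ be a foliation by curves, singular at $0$, whose generating vector field has nilpotent (possibly zero) linear part. Then
$$\mu(g^*\fol)\geq\frac{D}{n(n+1)\cdots(2n-1)}.$$
For $n=2$, the constant $1/6$ is optimal.
\end{theoB}

We do not know the best constant when $n\geq3$.\\

We next turn to hypersurfaces. Let $V=\{f=0\}$, with $f$ reduced, and let $W$ be the reduced preimage of $V$. The Milnor and Tjurina numbers $\mu(V)$ and $\tau(V)$ are the colengths of the ideals $(\partial_1f,\ldots,\partial_nf)$ and $(f,\partial_1f,\ldots,\partial_nf)$. The theorem of Giraldo and Roeder says that if they vanish for $W$, then they vanish for $V$, so it is natural to compare them in general. Some comparisons are standard, and we claim no novelty for them. When $f\circ g$ is reduced, the chain rule suffices. When $f\circ g$ is a power of a reduced function, the transfer between Milnor fibres gives $\mu(W)\geq\mu(V)$. We prove that with no assumption on the ramification, the growth is linear in the degree:

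\begin{theoC}
Let $g:(\C^n,0)\to(\C^n,0)$ be finite of degree $D$. Let $V=\{f=0\}$ be a reduced singular hypersurface germ, and assume that its reduced preimage $W$ has at most an isolated singularity.
\begin{enumerate}
\item If $n\geq3$, then $f\circ g$ is reduced, $\mu(W)\geq D\,\mu(V)$ and $\tau(W)\geq D\,\tau(V)$.
\item If $n=2$, then
$$\mu(W)-1\geq\frac{D}{6}\,(\mu(V)-1).$$
\end{enumerate}
None of these inequalities holds in general with a larger constant factor.
\end{theoC}

In particular, unless $V$ is a plane node, the degree of $g$ is bounded in terms of $V$ and $W$. When $V$ is the ordinary cusp and $g$ is given by two binary forms of degrees $2k$ and $3k$, item (2) amounts, up to lower order terms, to Davenport's lower bound for the degree of the difference of a cube and a square (\cite{Dav}, \cite{Sto}).

Item (2) does not imply monotonicity when $D<6$. We complement it with an inequality suited to small degrees (Lemma \ref{lem:small}). Together with Almir\'on's theorem \cite{Alm} that $\mu<\frac43\tau$ for plane curve singularities, this gives the following.

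\begin{coroD}
Under the assumptions of Theorem C, we have $\mu(W)\geq\mu(V)$ and $\tau(W)\geq\tau(V)$ for every $n\geq 2$. If $n=2$ and $g$ is not invertible, we even have $\tau(W)\geq\mu(V)$.
\end{coroD}

We make no claim about subvarieties of higher codimension.

Our tools are classical. Theorem A rests on the relation between the trace and the Jacobian of a finite map, as in the work of Scheja and Storch \cite{SS}. Theorem B uses the weighted blow-ups that detect foliation singularities which are not log canonical; compare \cite{MP}. The use of the trace to split modules of differentials, in Theorem C (1), goes back at least to Knighten \cite{Kni}. For Theorem C (2) we use the version for pairs of Wahl's characteristic number \cite{Wahl}, whose behaviour under finite maps is known (see also \cite{BdFF}). What we add there is the sharp comparison of this number with the Milnor number.

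\subsection*{Outline}
Theorem A is proved in Section 2 and Theorem B in Section 3. Sections 4 and 5 treat the two items of Theorem C. Corollary D is proved in Section 6. Section 7 contains the examples showing that the constants are optimal.

\subsection*{Notations}
Throughout, $g:X\to Y$ is a finite germ of degree $D$, where $X$ and $Y$ are copies of $(\C^n,0)$ with coordinates $x$ and $y$. We use the same letters for small representatives on which $g$ is proper. The local rings are $(\ocal_X,\mfrak_X)$ and $(\ocal_Y,\mfrak_Y)$. Recall that $\ocal_X$ is a free $\ocal_Y$-module of rank $D$. We write $dx$ and $dy$ for the standard $n$-forms, and $J$ for the Jacobian determinant, so that $g^*dy=J\,dx$.

\section{Traces and singular ideals}

\begin{defi}\label{def:fol}
A germ of holomorphic $q$-form $\omega$ is \emph{saturated} if its coefficients have no common factor. We denote by $I(\omega)$ the ideal that they generate.

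A distribution $\fol$ of codimension $q$ is given by a saturated $q$-form $\omega$, defined up to a unit, which is decomposable at every point. It is a foliation if $\ker\omega$ is integrable. Its singular set is the zero set of $I(\omega)$, and $\mu(\fol)=\dim_\C\ocal_Y/I(\omega)$, which may be infinite. The pull-back $g^*\fol$ is given by the saturated form $\eta$ such that $g^*\omega=a\eta$ for some $a\in\ocal_X$.
\end{defi}

Consider a finite surjective holomorphic map between connected manifolds, and a holomorphic form $\alpha$ on its source. Away from the critical values, the \emph{trace} $\tr\alpha$ is the sum of the pull-backs of $\alpha$ by the local inverses of the map. It extends holomorphically to the whole target (see \cite{Gri}). For the map $g$, the trace is $\ocal_Y$-linear, and
\begin{equation}\label{eq:trace}
\tr(\varphi J\,dx)=\tr(\varphi)\,dy\quad(\varphi\in\ocal_X),\qquad \tr(\psi\circ g)=D\psi\quad(\psi\in\ocal_Y).
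\end{equation}

\begin{lem}\label{lem:trace}
Let $\omega$ be a saturated $q$-form on $Y$, and write $g^*\omega=a\eta$ with $\eta$ saturated. Then $a$ divides $J$, and $\tr(I(\eta))\subset I(\omega)$.
\end{lem}

\begin{proof}
Write $\omega=\sum_K\omega_K\,dy_K$, and let $K'$ be the multi-index complementary to $K$. Pulling back the identity $\omega\wedge dy_{K'}=\pm\omega_K\,dy$, we get
$$a\,\eta\wedge g^*dy_{K'}=\pm(\omega_K\circ g)\,J\,dx.$$
So $a$ divides $(\omega_K\circ g)J$ for every $K$. The common zero set of the $\omega_K$ has codimension at least $2$. Since $g$ is finite, so does its preimage, and the functions $\omega_K\circ g$ have no common factor. As $\ocal_X$ is factorial, $J=ab$ for some $b\in\ocal_X$.

It follows that $J\eta=b\,g^*\omega$. The coefficients of the right-hand side belong to $I(\omega)\ocal_X$. Therefore, for every $\varphi\in I(\eta)$, there are $c_K\in\ocal_X$ such that $\varphi J=\sum_K(\omega_K\circ g)\,c_K$. By \eqref{eq:trace},
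$$\tr(\varphi)\,dy=\sum_K\omega_K\tr(c_K\,dx).$$
The forms $\tr(c_K\,dx)$ are holomorphic, so $\tr(\varphi)\in I(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:trace}, the map $\tr:\ocal_X\to\ocal_Y$ is surjective. By Lemma \ref{lem:trace}, it induces a linear surjection
$$\ocal_X/I(\eta)\longrightarrow\ocal_Y/I(\omega).$$
Hence $\mu(g^*\fol)\geq\mu(\fol)$. In particular, if $\fol$ is singular at $0$, then so is $g^*\fol$. Applying this to the germ of $g$ at each point of $g^{-1}(\sing\fol)$ gives the inclusion.
\end{proof}

We will need the theorem of Giraldo and Roeder on hypersurfaces, which is a special case.

\begin{coro}[\cite{GR}]\label{cor:GR}
If $V\subset Y$ is a reduced hypersurface with reduced preimage $W$, then $g^{-1}(\sing V)\subset\sing W$.
\end{coro}

\begin{proof}
Let $f$ be a reduced equation of $V$. The form $df$ is saturated at each point of $V$. Near a smooth point $p$ of $W$, there are coordinates in which $f\circ g=x_1^r$. So the pull-back of the foliation defined by $df$ is regular at $p$. By Theorem A, $df$ does not vanish at $g(p)$.
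\end{proof}

\begin{rem}
A singular foliation also has a singular pull-back under any germ $G:(\C^N,0)\to(\C^n,0)$ whose central fibre has dimension $N-n$. Indeed, suppose that $G^*\omega=a\eta$ with $\eta(0)\neq0$. On a general $n$-plane through $0$, the map $G$ is finite and $\eta(0)$ is still nonzero, so Theorem A applies. The blow-up of the radial foliation shows that the assumption on the fibre is necessary.
\end{rem}

\section{Nilpotent singularities of vector fields}

We use the following facts on the multiplicity $e(\bfrak)$ of an $\mfrak_X$-primary ideal $\bfrak$ (see \cite{HS}). It decreases when the ideal grows, it only depends on the integral closure $\overline{\bfrak}$, and $e(\bfrak^k)=k^ne(\bfrak)$. It equals the colength of $\bfrak$ when $\bfrak$ has $n$ generators. Finally, a function belongs to $\overline{\bfrak}$ if it vanishes at least as much as $\bfrak$ along every exceptional component of the normalized blow-up of $\bfrak$.

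\begin{proof}[Proof of Theorem B]
Let $\xi$ and $\zeta$ be vector fields with coprime coefficients generating $\fol$ and $g^*\fol$. The singular ideal of $g^*\fol$ is $I=(\zeta(x_1),\ldots,\zeta(x_n))$. It is a proper ideal by Theorem A, and we may assume that it has finite colength. Then $\mu(g^*\fol)=e(I)$.

We have $dg(\zeta)=b\cdot(\xi\circ g)$ for some meromorphic function $b$. Since the coefficients of $\xi\circ g$ have no common factor, $b$ is holomorphic.

Choose linear coordinates in which
$$\xi(y_i)=\sum_{j>i}c_{ij}y_j+O(\|y\|^2),$$
and give $y_i$ the weight $w_i=n+i-1$. Every monomial of $\xi(y_i)$ then has weight at least $w_i+1$. This is clear for the linear ones, and the others have weight at least $2n\geq w_i+1$.

Let $k=w_1\cdots w_n$, let $\afrak=(y_1^{k/w_1},\ldots,y_n^{k/w_n})$, and let $\bfrak=\afrak\ocal_X$. The normalized blow-up $Y'$ of $\afrak$ is the weighted blow-up with weights $w_i$. Its exceptional divisor $E$ is irreducible, and $\ord_E(y_i)=w_i$. Near a general point of $E$, choose coordinates $(t,u_2,\ldots,u_n)$ with $E=\{t=0\}$. The fields $y_i\partial/\partial y_i$ are holomorphic there and tangent to $E$, while the functions $\xi(y_i)/y_i$ vanish along $E$. Hence $\xi=t\,\xi_0$, where $\xi_0$ is a holomorphic combination of $t\partial_t,\partial_{u_2},\ldots,\partial_{u_n}$.

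Let $X'$ be the normalized blow-up of $\bfrak$. Since $g$ is finite and flat, it lifts to a finite map $X'\to Y'$. So every exceptional component $F$ of $X'$ is mapped onto $E$. Near a general point of $F$, this map reads $(s,u)\mapsto(s^r,u)$, with $F=\{s=0\}$. The field $t\partial_t$ lifts to $\frac1rs\partial_s$, so $\xi_0$ lifts to a holomorphic field $\tilde\xi_0$, and
$$\zeta=b\,s^r\,\tilde\xi_0.$$
Thus $\ord_F(I)\geq r$, whereas $\ord_F(\bfrak)=rk$. This holds for every $F$, so $I^k\subset\overline{\bfrak}$. We conclude that
$$k^ne(I)\geq e(\bfrak)=D\dim_\C\ocal_Y/\afrak=\frac{D\,k^n}{w_1\cdots w_n}.$$
This is the required inequality. Its optimality for $n=2$ is proved in Section \ref{sec:ex}.
\end{proof}

\section{Isolated singularities in dimension at least three}

\begin{lem}\label{lem:noimage}
Let $n\geq3$, and let $(Z,0)\subset(\C^{n+1},0)$ be a hypersurface whose singular set is exactly $\{0\}$. Then there is no finite holomorphic germ $G:X\to(Z,0)$.
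\end{lem}

\begin{proof}
Suppose that $G$ exists. Since $Z$ is normal, it is irreducible, so $G$ is surjective. The module of K\"ahler differentials of $Z$ has the resolution
$$0\longrightarrow\ocal_Z\longrightarrow\ocal_Z^{\,n+1}\longrightarrow\Omega^1_Z\longrightarrow0,$$
where the first map is given by the partial derivatives of an equation of $Z$. They vanish at $0$, so the resolution is minimal. By the Auslander--Buchsbaum formula, $\Omega^1_Z$ has depth exactly $n-1$.

Since $n-1\geq2$, the module $\Omega^1_Z$ coincides with the module of germs of holomorphic $1$-forms on $Z\setminus\{0\}$. The trace for the map $G:X\setminus\{0\}\to Z\setminus\{0\}$ therefore defines an $\ocal_Z$-linear map $\tr:\Omega^1_X\to\Omega^1_Z$. The composition $\tr\circ\, G^*$ is the multiplication by $\deg G$. So $\Omega^1_Z$ is a direct summand of $\Omega^1_X\simeq\ocal_X^{\,n}$. But $\ocal_X$ has depth $n$ as an $\ocal_Z$-module, because $G$ is finite. Hence $\Omega^1_Z$ has depth $n$, a contradiction.
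\end{proof}

\begin{proof}[Proof of Theorem C (1)]
By Corollary \ref{cor:GR}, the singularity of $V$ is isolated. Since $n\geq3$, two distinct components of $W$ would meet along a set of positive dimension, contained in $\sing W$. So $W$ is irreducible, and $f\circ g=h^r$ for some reduced equation $h$ of $W$.

If $r\geq2$, the singular set of $Z=\{(y,z):z^r=f(y)\}$ is exactly $\{0\}$, and $(g,h):X\to Z$ is finite. This contradicts Lemma \ref{lem:noimage}. Hence $f\circ g=h$.

By the chain rule, $(\partial_1h,\ldots,\partial_nh)\subset(\partial_1f,\ldots,\partial_nf)\ocal_X$. The ideal on the right has colength $D\mu(V)$, because $\ocal_X$ is free of rank $D$ over $\ocal_Y$. So $\mu(W)\geq D\mu(V)$. Adding $h=f\circ g$ to both ideals gives $\tau(W)\geq D\tau(V)$.
\end{proof}

\section{The volume of a plane curve singularity}

In this section and the next, $n=2$. Let $h$ be a reduced equation of $W$. Let $W_i$ be the branches of $W$, and let $r_i$ be the order of $f\circ g$ along $W_i$. Near a general point of $W_i$, there are coordinates in which $g(s,u)=(s^{r_i},u)$ and $V$ is the zero set of the first coordinate. So $g^*(dy/f)$ has a simple pole along $W_i$, and
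\begin{equation}\label{eq:log}
g^*\Big(\frac{dy}{f}\Big)=\theta\,\frac{dx}{h}\qquad\text{for some }\theta\in\ocal_X.
\end{equation}

Assume that $\mu(V)\geq2$, that is, $V$ is neither smooth nor a node. Let $\pi:Y'\to Y$ be the minimal embedded resolution of $V$. Let $E_j$ be its exceptional curves, $V'$ the strict transform of $V$, and $B=V'+\sum E_j$. All the blown-up points lie on strict transforms of $V$. The \emph{valence} $\val(E_j)$ is the number of points where $E_j$ meets the rest of $B$. By minimality, every $(-1)$-curve has valence at least $3$. Set
$$m_j=\ord_{E_j}(f),\qquad A_j=1+\ord_{E_j}(\pi^*dy),$$
and
$$\Lambda=\operatorname{div}\pi^*\Big(\frac{dy}{f}\Big)+B=\sum_j(A_j-m_j)E_j.$$
By adjunction, $\Lambda\cdot E_j=\val(E_j)-2$. A'Campo's formula \cite{AC} for the Euler characteristic of the Milnor fibre reads
\begin{equation}\label{eq:acampo}
\mu(V)-1=\sum_jm_j(\val(E_j)-2).
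\end{equation}
The intersection form is negative definite on exceptional $\Q$-divisors. We call such a divisor \emph{nef} if its intersection with every $E_j$ is nonnegative.

The next lemma is the usual description of the Zariski decomposition of $\Lambda$ (compare \cite{Fuj}). The proof is short, so we give it.

\begin{lem}\label{lem:zariski}
There are exceptional $\Q$-divisors $P$ and $N$ with $\Lambda=P+N$, such that:
\begin{enumerate}
\item $P$ is nef, $N\geq0$, $P\cdot N=0$, and the support of $N$ does not meet $V'$;
\item $P\cdot E_j=0$ whenever $\val(E_j)\leq2$;
\item every nef exceptional $\Q$-divisor $Q\leq\Lambda$ satisfies $Q\leq P$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{twig} is a maximal chain $T_1,\ldots,T_s$ of exceptional curves such that $T_1$ has valence $1$ and the others have valence $2$. Since $B$ is connected and contains a curve of valence at least $3$, the curve $T_s$ is attached to an exceptional curve of valence at least $3$. In particular, twigs are pairwise disjoint and do not meet $V'$.

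On a twig, put $b_i=-T_i^2\geq2$, and consider the recurrence
$$\nu_{s+1}=0,\qquad\nu_{i-1}=b_i\nu_i-\nu_{i+1}\quad(1\leq i\leq s).$$
If $\nu_s>0$, a descending induction gives $\nu_{i-1}-\nu_i\geq\nu_s$ for all $i$. We may thus normalize $\nu_0=1$. Then all of $\nu_1,\ldots,\nu_s$ are positive, and $\nu_s\leq1/2$.

Let $N$ be the sum over all twigs of $\sum_{i=1}^s\nu_iT_i$, and let $P=\Lambda-N$. We have $N\cdot T_1=-1$ and $N\cdot T_i=0$ for $i\geq2$, so $P\cdot T_i=0$ for every $i$. A curve of valence $2$ outside the twigs does not meet $N$, so it is also orthogonal to $P$. A curve $E_j$ of valence $v\geq3$ meets at most $v-1$ twigs, because it is connected to $V'$ in $B$. Hence
$$P\cdot E_j\geq v-2-\frac{v-1}{2}\geq0.$$
This proves (1) and (2).

For (3), write $Q-P=F^+-F^-$, where $F^+$ and $F^-$ are effective with no common component. Then $F^+\leq N$, so $P\cdot F^+=0$, and
$$0\leq Q\cdot F^+=(F^+)^2-F^-\cdot F^+\leq(F^+)^2.$$
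By negative definiteness, $F^+=0$.
\end{proof}

\begin{defi}
The \emph{volume} of $V$ is $\vol(V)=-P^2$.
\end{defi}

The constant $6$ in Theorem C comes from the following estimate.

\begin{lem}\label{lem:fivesixths}
If $\val(E_j)\geq3$, then $A_j\leq\frac56m_j$.
\end{lem}

\begin{proof}
We drop the index $j$, and use the language of infinitely near points \cite{CA}. Let $p_0=0,p_1,\ldots,p_k$ be the chain of points blown up to create $E$. Recall that $p_l$ is proximate to $p_i$ if it lies on the strict transform of the exceptional curve of $p_i$. Define $n_k=1$, and for $i<k$ let $n_i$ be the sum of the $n_l$ over the points $p_l$ of the chain that are proximate to $p_i$. The sequence $(n_i)$ is nonincreasing, and $n_i$ is the order along $E$ of the total transform of the exceptional curve of $p_i$. If $e_i$ is the multiplicity at $p_i$ of the strict transform of $V$, we thus have
$$A=1+\sum_in_i,\qquad m=\sum_in_ie_i.$$
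The proximity inequalities give $e_i\geq e_kn_i$, by descending induction. Hence
$$m\geq e_k\sum_in_i^2.$$

Let $t\in\{0,1,2\}$ be the number of exceptional curves through $p_k$. When $E$ is created, it meets the rest of the total transform of $V$ in at most $t+e_k$ points. Later blow-ups do not change this number. So $e_k\geq3-t$.

If $t=0$, then $k=0$, $A=2$ and $m\geq3$.

If $t=1$, then $k\geq1$, so $A\geq3$ and $m\geq2(A-1)\geq\frac43A$.

If $t=2$, then $p_k$ is proximate to some $p_l$ with $l\leq k-2$. All of $p_{l+1},\ldots,p_k$ are then proximate to $p_l$, so $n_l\geq k-l\geq2$. Every index $i$ with $n_i=1$ is larger than $l$, so there are at most $n_l$ such indices. Since $e_k\geq1$, we get
$$5m-6A\geq\sum_in_i(5n_i-6)-6\geq n_l(5n_l-6)-n_l-6=(n_l-2)(5n_l+3)\geq0.\qedhere$$
\end{proof}

\begin{lem}\label{lem:compare}
If $\mu(V)\geq2$, then $\frac16(\mu(V)-1)\leq\vol(V)\leq\mu(V)-1$.
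\end{lem}

\begin{proof}
Let $M=\sum m_jE_j$. Since $M+V'$ is a principal divisor, $N\cdot M=-N\cdot V'=0$. By \eqref{eq:acampo},
$$\mu(V)-1=\Lambda\cdot M=\sum_jm_j\,(P\cdot E_j).$$
On the other hand, since $P\cdot N=0$,
$$\vol(V)=-P\cdot\Lambda=\sum_j(m_j-A_j)\,(P\cdot E_j).$$
The numbers $P\cdot E_j$ are nonnegative, and they vanish unless $\val(E_j)\geq3$. In that case $\frac16m_j\leq m_j-A_j\leq m_j$, by Lemma \ref{lem:fivesixths}.
\end{proof}

The last ingredient is the analogue for pairs of Wahl's inequality \cite{Wahl}.

\begin{lem}\label{lem:wahl}
If $\mu(V)\geq2$ and $\mu(W)\geq2$, then $\vol(W)\geq D\vol(V)$.
\end{lem}

\begin{proof}
Starting from the minimal embedded resolution of $W$, blow up points above $0$ until $g$ lifts to a holomorphic map $g':X'\to Y'$. This map is proper and generically finite of degree $D$. Define $\Lambda_W$ on $X'$ in the same way as $\Lambda$, using the form $dx/h$. Let $Q$ be the pull-back to $X'$ of the nef divisor that Lemma \ref{lem:zariski} associates with $W$. Then $Q$ is nef and $\vol(W)=-Q^2$.

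Blowing up a point where a normal crossing divisor has multiplicity $c\in\{1,2\}$ replaces $\Lambda_W$ by its pull-back plus $2-c$ times the new curve. Hence $Q\leq\Lambda_W$.

Let $F$ be an exceptional curve of $X'$ that $g'$ does not contract. It is mapped onto some $E_j$, with some ramification index $r$. The form $dy/f$ has order $A_j-m_j-1$ along $E_j$, so its pull-back has order $r(A_j-m_j)-1$ along $F$. By \eqref{eq:log}, the coefficient of $F$ in $\Lambda_W$ is at most $r(A_j-m_j)$, which is its coefficient in $g'^*\Lambda$. Therefore
$$g'_*Q\leq g'_*\Lambda_W\leq g'_*g'^*\Lambda=D\Lambda.$$
Moreover $g'_*Q$ is nef, since $g'_*Q\cdot E_j=Q\cdot g'^*E_j\geq0$. By Lemma \ref{lem:zariski} (3), $g'_*Q\leq DP$. Intersecting with the nef divisor $P$, we obtain
$$-Q\cdot g'^*P\geq D\vol(V).$$
The Cauchy--Schwarz inequality for the negative definite intersection form now gives
$$D^2\vol(V)^2\leq Q^2\,(g'^*P)^2=\vol(W)\cdot D\vol(V).$$
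Since $\vol(V)>0$ by Lemma \ref{lem:compare}, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem C (2)]
We have $\mu(W)\geq\mu(V)$ by Lemma \ref{lem:small} below, whose proof does not use volumes. This settles the case $\mu(V)=1$. If $\mu(V)\geq2$, then also $\mu(W)\geq2$, and Lemmas \ref{lem:compare} and \ref{lem:wahl} give
$$\mu(W)-1\geq\vol(W)\geq D\vol(V)\geq\frac D6(\mu(V)-1).\qedhere$$
\end{proof}

\section{Milnor and Tjurina numbers never decrease}

Let $C$ be a reduced plane curve germ with equation $\varphi$. For a branch $\Gamma$ of $C$, set
$$\kappa(\Gamma)=2\delta(\Gamma)+\Gamma\cdot(C-\Gamma)-1,$$
where $\delta$ is the delta invariant. By the adjunction formula, the Poincar\'e residue of $dy/\varphi$ has a pole of order $\kappa(\Gamma)+1$ on the normalization of $\Gamma$. Milnor's formula $\mu=2\delta-\#\{\text{branches}\}+1$ gives
\begin{equation}\label{eq:kappa}
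\sum_\Gamma\kappa(\Gamma)=\mu(C)-1.
\end{equation}
If $C$ is singular, then $\kappa(\Gamma)\geq0$ for every branch.

\begin{lem}\label{lem:small}
If $V$ is a singular plane curve germ, then
$$\mu(W)-1\geq\frac{2D}{D+1}\,(\mu(V)-1).$$
\end{lem}

\begin{proof}
By Corollary \ref{cor:GR}, $W$ is singular, so the numbers $\kappa_i=\kappa(W_i)$ are nonnegative. Suppose that $W_i$ is mapped onto the branch $\Gamma$ of $V$, with degree $d_i$. Take residues along $W_i$ in \eqref{eq:log}. On the left we obtain $r_i$ times the pull-back of the residue of $dy/f$ along $\Gamma$. It has a pole of order $d_i\kappa(\Gamma)+1$. On the right, the pole has order at most $\kappa_i+1$. Hence $\kappa_i\geq d_i\kappa(\Gamma)$.

For each $\Gamma$, the sum of the numbers $r_id_i$ over the branches above $\Gamma$ is $D$. With \eqref{eq:kappa}, this gives
$$\sum_ir_i\kappa_i\geq D\,(\mu(V)-1).$$
It remains to prove that
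\begin{equation}\label{eq:average}
\sum_ir_i\kappa_i\leq\frac{D+1}{2}\sum_i\kappa_i.
\end{equation}

By \eqref{eq:trace}, $\tr(J\,dx)=D\,dy$, so $J\notin\mfrak_Y\ocal_X$. This ideal has colength $D$, so it contains $\mfrak_X^D$. Hence $J$ vanishes at $0$ to order at most $D-1$. Since $J$ vanishes to order $r_i-1$ along $W_i$, we get
\begin{equation}\label{eq:jac}
\sum_i(r_i-1)\mult(W_i)\leq D-1.
\end{equation}

If $r_i\leq(D+1)/2$ for all $i$, then \eqref{eq:average} is clear. Otherwise, say $r_1>(D+1)/2$. By \eqref{eq:jac}, $W_1$ is smooth and $r_i\leq D+1-r_1$ for $i\geq2$. Let $W''=W-W_1$, which is not empty since $W$ is singular. By \eqref{eq:kappa} applied to $W''$,
$$\kappa'':=\sum_{i\geq2}\kappa_i=\mu(W'')-1+W_1\cdot W''\geq W_1\cdot W''-1=\kappa_1.$$
Therefore
$$\sum_ir_i\kappa_i\leq r_1\kappa_1+(D+1-r_1)\kappa''\leq\frac{D+1}{2}(\kappa_1+\kappa''),$$
which is \eqref{eq:average}.
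\end{proof}

\begin{proof}[Proof of Corollary D]
There is nothing to prove if $D=1$, and the case $n\geq3$ follows from Theorem C (1). Let $n=2$ and $D\geq2$. By Lemma \ref{lem:small},
$$\mu(W)-1\geq\tfrac43(\mu(V)-1).$$
In particular $\mu(W)\geq\mu(V)$. Almir\'on proved in \cite{Alm} that every reduced singular plane curve germ satisfies $\mu<\frac43\tau$. Hence
$$\tau(W)>\tfrac34\mu(W)\geq\mu(V)-\tfrac14.$$
Since $\tau(W)$ is an integer, $\tau(W)\geq\mu(V)\geq\tau(V)$.
\end{proof}

\section{The case of power maps and Latt\`es maps}\label{sec:ex}

We end with the examples announced in the introduction.

The saddle-node $y_1^k\,dy_2-y_2\,dy_1$, with $k\geq2$, has Milnor number $k$. Its pull-back by $g(x)=(x_1,x_2^D)$ is given by $Dx_1^k\,dx_2-x_2\,dx_1$, which also has Milnor number $k$. So equality occurs in Theorem A for every degree.

For $n\geq3$, let $V=\{y_1^k+y_2^2+\cdots+y_n^2=0\}$ and $g(x)=(x_1^D,x_2,\ldots,x_n)$. Then $\mu(V)=\tau(V)=k-1$ and $\mu(W)=\tau(W)=Dk-1$. Letting $k\to\infty$ shows that the factor $D$ in Theorem C (1) is optimal.

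For $n=2$, we use extremal pairs for Davenport's inequality, which exist in all degrees by \cite{Sto}. An infinite family of them is provided by Latt\`es maps (see \cite{Mil}), as follows. Let $\mathbb{T}=\C/\Z[e^{2i\pi/3}]$, and let $p:\mathbb{T}\to\rs$ be the quotient by the group of sixth roots of unity. It has three critical values, with ramification indices $3$, $2$ and $6$. We place them at $0$, $\infty$ and $1$ respectively.

For $\ell\geq1$, the multiplication by $2\ell\sqrt{-3}$ descends to a rational map $R$ of degree $6k$, where $k=2\ell^2$. This multiplication sends all the critical points of $p$ to the origin of $\mathbb{T}$. Hence every zero of $R$ is triple and every pole is double. So
$$R=\frac{F^3}{G^2},$$
where $F$ and $G$ are coprime binary forms of degrees $2k$ and $3k$. The kernel of the multiplication has $6k$ points. They form one orbit of each of the sizes $1$, $2$ and $3$, and $k-1$ orbits of size $6$. So $R^{-1}(1)$ consists of $k+2$ points.

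The map $g=(F,G):(\C^2,0)\to(\C^2,0)$ is finite of degree $D=6k^2$. The reduced preimage $W$ of the cusp $V=\{y_1^3=y_2^2\}$ is a union of $k+2$ lines. Thus $\mu(V)=2$, $\mu(W)=(k+1)^2$, and
$$\frac{\mu(W)-1}{D\,(\mu(V)-1)}=\frac16+\frac1{3k}.$$
This proves that the constant in Theorem C (2) is optimal.

Finally, let $\fol$ be the foliation defined by $d(y_1^3-y_2^2)$, whose linear part is nilpotent. Its pull-back is defined by $h\,d\log(F^3-G^2)$, where $h$ is the product of the equations of the $k+2$ lines. This form is saturated and its coefficients are homogeneous of degree $k+1$. So $\mu(g^*\fol)=(k+1)^2$, and $\mu(g^*\fol)/D$ tends to $1/6$. The constant in Theorem B is therefore optimal for $n=2$.

\begin{thebibliography}{BdFF12}

\bibitem[A'C75]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem[Alm22]{Alm} P.~Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. \textbf{295} (2022).

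\bibitem[BdFF12]{BdFF} S.~Boucksom, T.~de Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012).

\bibitem[CA00]{CA} E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem[Dav65]{Dav} H.~Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965).

\bibitem[Den16]{Denk} M.~Denkowski, \emph{Multiplicity and the pull-back problem}, Manuscripta Math. \textbf{149} (2016).

\bibitem[ER07]{ER} P.~Ebenfelt and L.~P.~Rothschild, \emph{Images of real submanifolds under finite holomorphic mappings}, Comm. Anal. Geom. \textbf{15} (2007).

\bibitem[Fuj82]{Fuj} T.~Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982).

\bibitem[GR20]{GR} L.~Giraldo and R.~Roeder, \emph{Pulling back singularities of codimension one objects}, Proc. Amer. Math. Soc. \textbf{148} (2020).

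\bibitem[Gri76]{Gri} P.~Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976).

\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[Kni73]{Kni} C.~M.~Knighten, \emph{Differentials on quotients of algebraic varieties}, Trans. Amer. Math. Soc. \textbf{177} (1973).

\bibitem[Leb08]{Lebl} J.~Lebl, \emph{Pullback of varieties by finite maps}, preprint, 2008.

\bibitem[MP13]{MP} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013).

\bibitem[Mil06]{Mil} J.~Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006.

\bibitem[SS75]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975).

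\bibitem[Sto81]{Sto} W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981).

\bibitem[Wah90]{Wahl} J.~Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990).

\end{thebibliography}

\end{document}
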